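\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{defi}{Definition}

\title{A short analysis of a local approximation algorithm\\
for the MDS problem in anonymous planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wawrzyniak's algorithm {\it PortNumberingMds} approximates a minimum dominating set
of a planar graph in a constant number of rounds, with short messages and without
identifiers. Its original analysis cuts a drawing of the graph into regions and
gives the factor $636$. We give a short proof that needs no drawing. It uses only
edge counts in minors and the absence of $K_{3,3}$, and it gives the factor $455$.
We also show that one loop of the printed pseudocode must be read as ranging over
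the undominated vertices, because under the literal reading the factor is unbounded.
\end{abstract}

\section{Introduction}

A local algorithm stops after a constant number of communication rounds, however
large the network is. Most such algorithms rely on unique identifiers, and many
send long messages. G\"o\"os, Hirvonen and Suomela \cite{GHS} showed that
identifiers do not help with a wide range of approximation problems in lift-closed
classes of bounded degree. Their result does not cover planar graphs.

For the Minimum Dominating Set (MDS) problem in planar graphs, Wawrzyniak
\cite{W13,W15} gave a local constant-factor approximation that needs only a port
numbering and messages of $O(\log n)$ bits. The algorithm is very simple: five
times in a row, some vertices select a neighbour of largest degree towards a
suitable set. The analysis in \cite{W13} is much harder. It groups paths of a plane
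drawing into \emph{bunches}, counts the bunches through the sides of a spanning
tree, and finds vertices of an optimal solution in the faces of each large bunch.
In this paper we replace all of this by direct counting.

\subsection{Related Work}

Local algorithms are surveyed in \cite{Suomela}. With identifiers and unbounded
messages, Lenzen, Pignolet and Wattenhofer \cite{LPW} obtained the factor $130$ for
planar MDS. It was later lowered to $52$ \cite{W14}, $11+\epsilon$ \cite{HKOSV},
$8+\epsilon$ \cite{W26} and $7+\epsilon$ \cite{AS,Picavet}, and no deterministic
local algorithm achieves a factor below $7$ \cite{HLS}. Short broadcast messages
suffice for a constant factor in graphs of bounded genus \cite{CHWW}. With such
messages, Amiri, Siebertz and Wawrzyniak \cite{ASW} recently reached the factor $7$,
using identifiers and a distributed solver for linear programs. All these papers
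study other algorithms. We know of no analysis of {\it PortNumberingMds} apart from
its author's.

Several ideas used below come from this literature. Contracting the stars around an
optimal solution and counting edges goes back to \cite{LPW}. Amiri, Schmid and
Siebertz \cite{ASS} replaced topological arguments by density arguments for a
variant of the algorithm of \cite{LPW}. Heydt et al.\ \cite{HKOSV} pass to an
independent set before contracting, and our Lemma~\ref{lem:plain} combines this
step with Ore's observation \cite{Ore} that, in a graph without isolated vertices,
a maximal independent set and its complement are both dominating. A related sharp
bound on contacts between stars is proved topologically in \cite{W26}; we do not
use it. Finally, inequality (\ref{eq:lower}) below is a quantitative form of the
observation behind \cite[Lemma~3]{W13}.

\subsection{Main Results and Organisation}

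Throughout, $M$ is a minimum dominating set of a nonempty planar graph $G=(V,E)$.
We give a new proof of the main theorem of \cite{W13}.

\begin{theorem}\label{thm:main}
However ties are broken, {\it PortNumberingMds} returns a dominating set of $G$ of
size $O(|M|)$.
\end{theorem}

Our explicit bound is $455|M|$ (Theorem~\ref{thm:explicit}), in place of $636|M|$.
Section~\ref{sec:alg} states the algorithm, including one necessary correction to
the printed pseudocode. Section~\ref{sec:analysis} contains the whole proof.
Section~\ref{sec:example}, which the proof does not use, shows why the correction
is needed.

\subsection{Model and Notation}

The vertices of $G$ communicate along edges in synchronous rounds, using messages
of $O(\log |V|)$ bits. A vertex can tell its incident edges apart, but has no
identifier and no other input.

As in \cite{W13}, $N^+_A$ consists of the vertices of $A$ and all their neighbours,
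and $N_A:=N^+_A\setminus A$. For a single vertex we write $N^+_v$ and $N_v$. For
$R\subseteq V$ we put $\delta^R_v:=|N^+_v\cap R|$. For every vertex $v$ we fix a
vertex $m(v)\in M\cap N^+_v$, with $m(v)=v$ when $v\in M$. To \emph{contract $v$
into} a neighbour $t$ is to contract the edge $vt$, call the new vertex $t$, and
merge parallel edges.

\section{Constant approximation in the $\mathcal{CONGEST}$ model}

\subsection{Algorithm}\label{sec:alg}

In each step the vertices act in parallel and break ties arbitrarily, for instance
by port numbers.

\begin{algorithm}[ht]
\caption{PortNumberingMds \cite{W13}}
\begin{algorithmic}[1]
\State $D_1:=\textit{Hop2Dominate}(G,\emptyset)$
\State $D_2:=\textit{Hop2Dominate}(G,D_1)$
\State $S:=D_1\cup D_2$, \quad $R_2:=V\setminus N^+_S$
\State each $u\in R_2$ selects $w(u)\in N^+_u\cap N_S$ with the largest $\delta^{R_2}$
\State $D_3:=\{w(u):u\in R_2\}$
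\State \Return $D:=S\cup D_3$
\Statex
\Function{Hop2Dominate}{$G,D$}
\State $R:=V\setminus N^+_D$
\State each $u\in R$ selects $x(u)\in N^+_u$ with the largest $\delta^R$ \label{line:x}
\State $X:=\{x(u):u\in R\}$
\State each $v\in X$ selects $d(v)\in N^+_v$ with the largest $\delta^X$
\State \Return $\{d(v):v\in X\}$
\EndFunction
\end{algorithmic}
\end{algorithm}

In the preprint \cite{W13}, from which we work, the function uses the symbol
$V\setminus D$ in two roles. As a superscript of $\delta$ it stands for the
undominated vertices $V\setminus N^+_D$. It is also the range of the loop in
line~\ref{line:x}, and we give it the same meaning there. This affects only the
second call. If the range is taken literally, so that dominated vertices select as
well, then the theorem is false (Fact~\ref{fact:example}).

We write $x_1,x_2$ for the maps $x$ of the two calls, and
$R_1:=V\setminus N^+_{D_1}$. The output of each call dominates its set $X$, so
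\begin{equation}\label{eq:dominated}
x_1(u)\in N^+_{D_1}\ \text{ for } u\in V,
\qquad
x_2(u)\in N^+_{D_2}\ \text{ for } u\in R_1 .
\end{equation}
In particular each $u\in R_2$ has the neighbour $x_1(u)$ in $N_S$. Hence $w(u)$
exists and $D$ dominates $G$. Each step takes a constant number of rounds, and each
message is a flag or an integer not exceeding $|V|$. It remains to bound $|D|$.

\subsection{Analysis}\label{sec:analysis}

We use the following standard facts. Contraction preserves planarity, and $K_{3,3}$
is not planar. A simple planar graph on $n$ vertices has at most $3n$ edges, and at
most $2n$ if it is bipartite.

\begin{lemma}\label{lem:euler}
Let $Z$ and $T$ be disjoint sets of vertices of a simple planar graph. Then
$\sum_{z\in Z}(|N_z\cap T|-2)\le 2|T|$. In particular, if every vertex of $Z$ has
at least three neighbours in $T$, then $|Z|\le 2|T|$.
\end{lemma}
\begin{proof}
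At most $2(|Z|+|T|)$ edges join $Z$ to $T$.
\end{proof}

We first bound $D_1$ and $D_2$. In what follows $Q$ will be the part of the output
of {\it Hop2Dominate} that lies outside $M$.

\begin{defi}
Let $Q\subseteq V\setminus M$ and $T:=M\cup Q$. For $v\in V\setminus T$ put
$q(v):=|N_v\cap Q|$. We call $v$ {\bf plain} if $q(v)\le1$ and $m(v')=m(v)$ for
every $v'\in N_v\setminus Q$.
\end{defi}

\begin{lemma}\label{lem:plain}
At most $4|T|$ edges join $Q$ to the vertices of $V\setminus T$ that are not plain.
\end{lemma}
\begin{proof}
Let $F$ be the graph on $V\setminus Q$ formed by the edges $vv'$ of $G-Q$ with
$m(v)\ne m(v')$. Split the non-plain vertices of $V\setminus T$ into the set $W$ of
those isolated in $F$ and the set $Z$ of the others. Then $q(v)\ge2$ for $v\in W$.
Take a maximal independent set $I$ of $F$ and put $Z_1:=Z\cap I$ and
$Z_2:=Z\setminus I$. Every $z\in Z_i$ has an $F$-neighbour $z'\notin Z_i$, by
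independence if $i=1$ and by maximality if $i=2$. Clearly $z'\notin W\cup Q$.

Fix $i$, and in $G$ contract every $v\notin T\cup Z_i\cup W$ into $m(v)$. Now each
$z\in Z_i$ is adjacent to $m(z)$, to $m(z')\ne m(z)$ and to $q(z)$ vertices of $Q$.
Each $v\in W$ is adjacent to $m(v)$ and to $q(v)$ vertices of $Q$. By
Lemma~\ref{lem:euler},
\[
\sum_{z\in Z_i}q(z)+\sum_{v\in W}(q(v)-1)\le 2|T| .
\]
Add the inequalities for $i=1,2$ and use $2(q(v)-1)\ge q(v)$ for $v\in W$.
\end{proof}

\begin{lemma}\label{lem:hop}
$|D_1\setminus M|\le14|M|$ \ and \ $|D_2\setminus M|\le14|M|$.
\end{lemma}
\begin{proof}
Consider either call, with its sets $R$ and $X$. Let $Q$ be its output minus $M$,
and let $T:=M\cup Q$. We count in two ways the number $P=\sum_{y\in Q}\delta^X_y$
of pairs $(y,v)$ with $y\in Q$ and $v\in X\cap N^+_y$.

For each $y\in Q$ fix $v_y\in X$ with $d(v_y)=y$. These vertices are distinct. For
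$a\in M$ let $k_a$ be the number of $y\in Q$ with $m(v_y)=a$. Each such $y$ has
$\delta^X_y\ge\delta^X_a\ge k_a$, because $v_y$ could have selected $a$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
P\ \ge\ \sum_{a\in M}k_a^2\ \ge\ |Q|^2/|M| .
\end{equation}

Next we show that $X$ has at most $|Q|+7|M|$ plain vertices. At most $|Q|$ of them
have the form $x(u)$ with $u\in Q$. Let $v=x(u)$ be any other one, and let
$a:=m(v)$. As $v$ is plain, $m(u)=a$ and $|N^+_v\setminus N^+_a|\le1$. As $u$ could
have selected $a$, we have $\delta^R_v\ge\delta^R_a$. Therefore $N^+_v$ misses at
most one vertex of $N^+_a\cap R$. Suppose that eight such vertices $v$ share the
same $a$. They were selected by distinct vertices of $N^+_a\cap R$, so
$|N^+_a\cap R|\ge8$. For two of them, $v$ and $v'$, we get
$|N^+_v\cap N^+_{v'}\cap N^+_a|\ge6$. Thus $v,v',a$ have three common neighbours
other than themselves, which gives a $K_{3,3}$. So each $a\in M$ accounts for at
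most seven such vertices, as required.

A plain vertex $v$ occurs in at most one pair. By Lemma~\ref{lem:plain}, the other
vertices $v\notin T$ occur in at most $4|T|$ pairs in total. There are at most
$|Q|+6|T|$ pairs with $v\in T$, since either $v=y$ or $yv$ is one of the at most
$3|T|$ edges inside $T$. Together with (\ref{eq:lower}) this gives
\[
|Q|^2/|M|\ \le\ 2|Q|+7|M|+10|T|\ =\ 12|Q|+17|M| ,
\]
which is false if $|Q|>14|M|$.
\end{proof}

We turn to $D_3$. The next lemma bounds the number of dominated vertices selected
by undominated ones. We will use it twice.

\begin{lemma}\label{lem:select}
Let $A,C\subseteq V$ and $R:=V\setminus N^+_C$, and suppose that
$R\subseteq N^+_A$. Let some of the vertices $u\in R$ each select one neighbour
$z\in N^+_C$ such that $\delta^R_z\ge\delta^R_a$ for all $a\in A\cap N^+_u$. Then
at most $2|A|+2|A\cup C|$ vertices are selected.
\end{lemma}
\begin{proof}
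Call $N^+_v\cap R$ the \emph{trace} of $v$. Selected vertices lie outside $R$, and
also outside $C$ because they have a neighbour in $R$. No three of them have the
same trace, since together with three vertices that selected them they would
contain a $K_{3,3}$. So at most $2|A|$ selected vertices have the same trace as some
vertex of $A$. Let $Z$ be the set of the remaining ones. It is disjoint from
$A\cup C\cup R$.

For $u\in R$ fix $f(u)\in A\cap N^+_u$, with $f(u)=u$ when $u\in A$. Note that
$f(u)\notin C$. Let $z\in Z$ be selected by $u$. The trace of $z$ differs from that
of $f(u)$ and is at least as large, so it contains a vertex $u'\notin N^+_{f(u)}$.
Then $f(u')\ne f(u)$. After every $v\in R\setminus A$ is contracted into $f(v)$,
the vertex $z$ is adjacent to $f(u)$, to $f(u')$ and to a vertex of $C$.
Lemma~\ref{lem:euler} gives $|Z|\le2|A\cup C|$.
\end{proof}

The vertex $w(u)$ is compared only with dominated vertices. To apply
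Lemma~\ref{lem:select} to $D_3$ we therefore need a small set of \emph{dominated}
vertices that dominates $R_2$. This is where the second call is used. By
Lemma~\ref{lem:hop}, we have $|M\cup D_1|\le15|M|$ and $|M\cup S|\le29|M|$.

\begin{lemma}\label{lem:A}
There is a set $A\subseteq N^+_S$ with $R_2\subseteq N^+_A$ and $|A|\le92|M|$.
\end{lemma}
\begin{proof}
Put
\[
M':=M\cap N^+_S,\qquad U:=R_2\setminus N^+_{M'},\qquad
B:=\{x_2(u):u\in U\},\qquad A:=M'\cup B .
\]
Then $R_2\subseteq N^+_A$, and $A\subseteq N^+_S$ by (\ref{eq:dominated}). For each
$b\in B$ fix $u_b\in U$ with $x_2(u_b)=b$. Apply Lemma~\ref{lem:select}, with $M$
and $D_1$ in the roles of $A$ and $C$, to the selections $u_b\mapsto b$ with
$b\notin R_1$. It gives
\[
|B\setminus R_1|\le2|M|+2|M\cup D_1|\le32|M| .
\]
At most $|M|$ vertices $b$ have $u_b\in M$. It remains to count
$Z:=\{b\in B\cap R_1:u_b\notin M\}$.

Let $T:=M\cup S$ and $b\in Z$. Then $u_b\notin T$. By (\ref{eq:dominated}), both
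$b$ and $x_1(u_b)$ are neighbours of $u_b$ lying in $N^+_S$. They are not in $S$
because $u_b\in R_2$, and not in $M$ because $u_b\notin N^+_{M'}$. Contract each
vertex of $N^+_{D_1}\setminus T$ into a neighbour in $D_1$, and contract $u_b$ into
$b$ for each $b\in Z$. These operations do not interfere: the first takes place
outside $R_1$, while the edges $bu_b$ form a matching between $R_1\setminus R_2$
and $R_2$. Now each $b\in Z$ has three distinct neighbours in $T$:
\begin{itemize}\itemsep=0pt
\item the vertex of $D_1$ into which $x_1(u_b)$ was contracted;
\item a vertex of $D_2$ adjacent to $b$ in $G$, which exists by
(\ref{eq:dominated}) and is not in $D_1$ because $b\in R_1$;
\item the vertex $m(u_b)$, which is not in $D_1\cup D_2$ because $u_b\in R_2$.
\end{itemize}
By Lemma~\ref{lem:euler}, $|Z|\le2|T|\le58|M|$. Hence
$|A|\le(1+32+1+58)|M|=92|M|$.
\end{proof}

We can now prove Theorem~\ref{thm:main} with an explicit constant.

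\begin{theorem}\label{thm:explicit}
The dominating set $D$ returned by {\it PortNumberingMds} satisfies
$|D|\le455|M|$.
\end{theorem}
\begin{proof}
Take $A$ from Lemma~\ref{lem:A}. For $u\in R_2$, every vertex of $A\cap N^+_u$ lies
in $N_S$ and so was a candidate for $w(u)$. Lemma~\ref{lem:select} with $C=S$ gives
$|D_3|\le4|A|+2|S|$. Therefore
\[
|D|\le4|A|+3|S|\le(4\cdot92+3\cdot29)|M|=455|M| . \qedhere
\]
\end{proof}

\subsection{Why dominated vertices must not select}\label{sec:example}

\begin{fact}\label{fact:example}
Suppose that line~\ref{line:x} is executed by all $u\in V\setminus D$. Then for
every $k\ge3$ there is a planar graph with $|M|\le2$ in which $|D_2|\ge k-1$,
however ties are broken.
\end{fact}
\begin{proof}
Take the complete $k$-ary tree with root $r$ and further levels $L_1,L_2,L_3$, and
add a vertex $p$ adjacent to all of $L_2\cup L_3$. A tree with one added vertex is
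planar, and $\{p,r\}$ is a dominating set. The root has degree $k$, the three
levels have degrees $k+1$, $k+2$ and $2$, and $p$ has degree $k^2+k^3$.

In the first call, $r$ selects some $u_0\in L_1$, each $u\in L_1$ selects a child
$y_u$, and all other vertices select $p$. Then $\delta^X$ equals $k+1$ at $p$,
equals $3$ at $y_{u_0}$, and is at most $2$ elsewhere. So $D_1=\{p,y_{u_0}\}$ and
$R_1=\{r\}\cup(L_1\setminus\{u_0\})$.

Let $u\in L_1\setminus\{u_0\}$. The value of $\delta^{R_1}$ is $k$ at $r$, $2$ at
$u$, $1$ at the children of $u$, and $0$ at its grandchildren and at $p$. So in the
second call $u$ and all its descendants select their parents, while $p\in D_1$
selects nothing. Thus $X$ contains $N^+_u$ and no grandchild of $u$. It follows
that $\delta^X_u=k+2$, whereas $\delta^X_r\le k+1$ and $\delta^X_y\le3$ for every
child $y$ of $u$. Hence $u=d(u)\in D_2$.
\end{proof}

\section{Conclusion}

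We have shown that {\it PortNumberingMds} is a $455$-approximation without
referring to a drawing of the graph. One double count bounds both calls of
{\it Hop2Dominate}, and the last step is bounded by counting vertices that have
three neighbours in a small set after contraction. We did not optimise the
constant, which is far above the lower bound $7$ of \cite{HLS}. It would be
interesting to know whether the factor $7$ of \cite{ASW} can be attained with short
messages and without identifiers.

\begin{thebibliography}{99}

\bibitem{ASS}
S. A. Amiri, S. Schmid, and S. Siebertz. Distributed dominating set approximations
beyond planar graphs. ACM Transactions on Algorithms, 15(3), 2019.

\bibitem{AS}
S. Amiri and S. Siebertz. Almost optimal constant-round approximation of dominating
set in graph classes with excluded minors. arXiv:2610.09618, 2026.

\bibitem{ASW}
S. Amiri, S. Siebertz, and W. Wawrzyniak. Paying for fractional error: tight
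constant-round approximation of covering problems with short broadcasts.
arXiv:2611.02057, 2026.

\bibitem{CHWW}
A. Czygrinow, M. Han\'{c}kowiak, W. Wawrzyniak, and M. Witkowski. Distributed
$\mathcal{CONGEST}_{BC}$ constant approximation of MDS in bounded genus graphs.
Theoretical Computer Science, 757:1--10, 2019.

\bibitem{GHS}
M. G\"o\"os, J. Hirvonen, and J. Suomela. Lower bounds for local approximation.
Journal of the ACM, 60(5):39, 2013.

\bibitem{HKOSV}
O. Heydt, S. Kublenz, P. Ossona de Mendez, S. Siebertz, and A. Vigny. Distributed
domination on sparse graph classes. arXiv:2207.02669, 2022.

\bibitem{HLS}
M. Hilke, C. Lenzen, and J. Suomela. Brief announcement: local approximability of
minimum dominating set on planar graphs. In Proc. PODC 2014, pages 344--346.

\bibitem{LPW}
C. Lenzen, Y. A. Pignolet, and R. Wattenhofer. Distributed minimum dominating set
approximations in restricted families of graphs. Distributed Computing,
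26(2):119--137, 2013.

\bibitem{Ore}
O. Ore. Theory of Graphs. American Mathematical Society, 1962.

\bibitem{Picavet}
T. Picavet. Almost tight distributed approximation for domination in sparse graph
classes. arXiv:2610.31203, 2026.

\bibitem{Suomela}
J. Suomela. Survey of local algorithms. ACM Computing Surveys, 45(2):24, 2013.

\bibitem{W13}
W. Wawrzyniak. A local constant-factor approximation algorithm for MDS problem in
anonymous network. arXiv:1303.2514, 2013.

\bibitem{W14}
W. Wawrzyniak. A strengthened analysis of a local algorithm for the minimum
dominating set problem in planar graphs. Information Processing Letters,
114(3):94--98, 2014.

\bibitem{W15}
W. Wawrzyniak. A local approximation algorithm for minimum dominating set problem
in anonymous planar networks. Distributed Computing, 28(5):321--331, 2015.

\bibitem{W26}
W. Wawrzyniak. Near-optimal distributed domination in planar graphs.
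arXiv:2609.32736, 2026.

\end{thebibliography}

\end{document}
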